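\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\Cb}{\mathcal C^\infty_b}
\newcommand{\av}{\operatorname{av}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The Calabi conjecture for manifolds of bounded curvature]{On the
Calabi conjecture for complete K\"ahler manifolds of bounded curvature}
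\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, a volume form comes from a K\"ahler
metric in a given class exactly when it lies in the right cohomology
class. We prove a theorem of the same form for complete K\"ahler
manifolds whose curvature and its covariant derivatives are bounded, in
particular for K\"ahler manifolds with a Lie structure at infinity. The
cohomological condition now asks for a bounded primitive whose averages
over large balls decay. We assume no model at infinity, no sign of the
curvature, and no pointwise decay.

For Ricci-flat metrics we obtain a necessary and sufficient criterion in
each of the resulting classes of potentials, together with uniqueness.
Besides the cohomological condition, it consists of volume doubling, the
Poincar\'e inequality, and a H\"older estimate for harmonic functions.
In particular, on a manifold with the first two properties, a K\"ahler
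metric that is Calabi--Yau outside a set of quadratically decaying
density can be made Calabi--Yau everywhere.
\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

Let $(X,\om)$ be a K\"ahler manifold of complex dimension $m$. The
Calabi problem asks for a K\"ahler metric $\om+dd^c\ph$ with a
prescribed volume form $e^f\om^m$. If $X$ is compact, Yau \cite{Yau}
proved that it exists if, and only if, $e^f\om^m-\om^m$ is exact. On
non-compact manifolds the known theorems give sufficient conditions, and
each of them is tied to a particular geometry at infinity.

The basic results are due to Tian and Yau \cite{TY1,TY2} and to Bando
and Kobayashi \cite{BK}. The general form most often used is Hein's
\cite[Proposition 4.1]{Hein}. It assumes that the Ricci curvature is
bounded below by $-Cr^{-2}$, where $r$ is the distance to a base point,
that the volume grows regularly, and that $f=O(r^{-\mu})$ with $\mu>2$.
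Many natural spaces violate these hypotheses, because their curvature
does not decay along certain strata that reach infinity. For
quasi-asymptotically locally Euclidean (QALE) manifolds, Joyce
\cite{Joyce} deals with the strata by an induction, in weighted spaces
adapted to them. Conlon, Degeratu and Rochon \cite{CDR} extended this
to quasi-asymptotically conical manifolds. Further weighted theories
were developed in \cite{CR,Li,Sz}.

Ammann, Lauter and Nistor \cite{ALN} introduced manifolds with a Lie
structure at infinity as a common framework for geometries of this kind.
They proved that these manifolds are complete and that their curvature
is bounded with all its derivatives. They also proposed solving problems
of geometric analysis for many such geometries at once, and they named
special holonomy on QALE manifolds among their motivations. The purpose
of this paper is to do so for the Calabi problem. Completeness and the
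curvature bounds are all that we shall need from the Lie structure.

The cohomological condition takes the following form. For $0<\gamma<1$,
let $\MM_\gamma$ be the space of bounded forms $\xi$ such that the
average of $|\xi|^2$ over every ball of radius $r$ is at most
$Cr^{2\gamma-2}$. We look for potentials with $d\ph\in\MM_\gamma$. An
evident necessary condition is then
\begin{equation}\tag{$*$}\label{eq.star}
  e^f\om^m-\om^m=d\xi\quad\text{for some }\xi\in\MM_\gamma .
\end{equation}
Suppose that $X$ satisfies volume doubling and the Poincar\'e
inequality, so that harmonic functions obey a scale invariant H\"older
estimate with some exponent $\alpha>0$. Our main result, Theorem
\ref{thm.MA}, is that \eqref{eq.star} is {\em sufficient} whenever
$\gamma<\alpha$.

When the prescribed volume form comes from a holomorphic volume form, so
that the solution is Ricci-flat, all these hypotheses turn out to be
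necessary. Thus, for every $\gamma\in(0,1)$, a Calabi--Yau potential
with $d\ph\in\MM_\gamma$ exists if, and only if, $X$ satisfies doubling
and the Poincar\'e inequality, has a H\"older exponent $\alpha>\gamma$,
and satisfies \eqref{eq.star}. The potential is then unique up to a
constant (Theorem \ref{thm.CY}). Uniqueness fails for $\gamma=1$.

Condition \eqref{eq.star} holds for all $\gamma$ if the averages of
$|f|$ over balls of radius $r$ are $O(r^{-2})$. This allows $f$ to be of
size one on an unbounded set.

\begin{example}
Let $X$ be a crepant resolution of $\CC^m/\Gamma$, with a QALE K\"ahler
metric that is flat outside a neighborhood of bounded width of the
exceptional set. The singular set has real codimension at least four, so
this neighborhood fills a fraction $O(r^{-4})$ of any ball of radius
$r$. Our theorem gives a Ricci-flat metric in one step. It uses no
Ricci-flat metrics on the strata, and it does not matter how the strata
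intersect.
\end{example}

The difficulty in the proof is that the Monge--Amp\`ere operator has no
ellipticity bound until the oscillation of $\ph$ is controlled, while
$\ph$ is in general unbounded. We get around this by comparing $\ph$
only with functions whose complex Hessian is small. For these, the
integration by parts behind Yau's uniform estimate gives an energy
inequality with universal constants. We deduce that $\ph$ is close to a
harmonic function at every large scale, and we iterate from infinity
down to a fixed scale. Such iterations are familiar from the work of
Avellaneda and Lin \cite{AL} and of Savin \cite{Savin}. We also use the
regularized equation of Cheng and Yau, as in \cite{TY1,Hein}, and the
truncation method of De Giorgi and Stampacchia.

Let us be precise about the scope of the results. They start from a
given K\"ahler metric $\om$ and do not construct one. They concern
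potentials of sublinear growth, so they do not replace the corrections
of faster growth used in \cite{CR,Li,Sz}. For volume growth faster than
quadratic, and apart from our assumption that all derivatives are
bounded, they contain the existence statement of
\cite[Proposition 4.1]{Hein}. For slower growth, the exponent $\gamma$
needed in \eqref{eq.star} may exceed $\alpha$, and we do not claim to
recover every case.

The paper is organized as follows. Section \ref{sec.def} contains the
definitions and the known results that we use. Section \ref{sec.lin} is
devoted to linear estimates and to the construction of barriers. In
Section \ref{sec.MA} we solve the Monge--Amp\`ere equation. In Section
\ref{sec.CY} we prove the criterion for Ricci-flat metrics and give
examples.

\section{Bounded curvature and forms with mean decay}\label{sec.def}

Throughout, $(X,\om)$ is a connected, complete, non-compact K\"ahler
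manifold of complex dimension $m$. We normalize $d^c$ by
$dd^c=i\partial\bar\partial$ and write
\[
  \om_u=\om+dd^cu,\qquad (\Delta u)\,\om^m=m\,dd^cu\wedge\om^{m-1}.
\]
Thus $\Delta$ is a positive multiple of
$\operatorname{div}\operatorname{grad}$. We denote by $V(x,r)$ the
volume of the ball $B(x,r)$, and by $\av_B u$ and $\osc_B u$ the average
and the oscillation of $u$ over $B$. The constants $C$ and $c$ may
change from line to line. They never depend on a point, on a radius, or
on the parameters $L$, $\lambda$, $t$ introduced below.

\subsection{Bounded curvature}
Let $\Cb$ be the space of tensors that are bounded together with all
their covariant derivatives.

\begin{definition}
We say that $X$ has {\em bounded curvature} if its curvature tensor is
in $\Cb$.
\end{definition}

No bound on the injectivity radius is required.

\begin{example}
A Riemannian manifold with a Lie structure at infinity is complete and
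has bounded curvature, and every function that is smooth on the
compactification is in $\Cb$ \cite{ALN}. Its injectivity radius is
positive, by a theorem of Bui \cite{Bui}.
\end{example}

We assume from now on that $X$ has bounded curvature. Then every point
is the center of a holomorphic local diffeomorphism from the unit ball
of $\CC^m$ to $X$, under which $\om$ pulls back to a metric uniformly
equivalent to the Euclidean one, with uniformly bounded derivatives
\cite{TY1,WY}. Interior elliptic estimates in these charts give
\begin{align}
  |\nabla w|(x)&\le C\Bigl(\osc_{B(x,1)}w+\sup_{B(x,1)}|\Delta w|\Bigr),
  \label{eq.grad}\\
  |\nabla^2w|(x)&\le C\Bigl(\osc_{B(x,1)}w+
  \sup_{B(x,1)}\bigl(|\Delta w|+|\nabla\Delta w|\bigr)\Bigr).
  \label{eq.hess}
\end{align}

The following theorem is due to Cheng and Yau \cite{CY}; see also
\cite{TY1} and \cite[Chapter 4]{Hein}. Its last assertion consists of
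Yau's second order estimate and the usual higher order estimates.

\begin{theorem}[Cheng--Yau]\label{thm.ChengYau}
Let $0<\lambda\le1$ and $F\in\Cb$. There is a unique $\ph\in\Cb$ such
that $\om_\ph\ge c_0\om$ for some $c_0>0$ and
\[
  \om_\ph^m=e^{F+\lambda\ph}\om^m .
\]
The solutions for $F$ and $F'$ differ by at most
$\lambda^{-1}\sup|F-F'|$. The constant $c_0$ and the bounds for the
derivatives of $\ph$ depend only on $\sup|\ph|$ and on the bounds for
$F$, the curvature, and their derivatives.
\end{theorem}

\subsection{Doubling and the Poincar\'e inequality}

\begin{definition}
We call $X$ a {\em PI manifold} if
\[
  V(x,2r)\le C\,V(x,r)\quad\text{and}\quad
  \int_{B}|u-\av_Bu|^2\le Cr^2\int_{B}|\nabla u|^2
\]
for all balls $B=B(x,r)$ and all smooth functions $u$. A number
$\alpha\in(0,1]$ is a {\em H\"older exponent} of $X$ if every harmonic
function $h$ on a ball $B(x,R)$ satisfies
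\begin{equation}\label{eq.holder}
  \osc_{B(x,r)}h\le C\,(r/R)^\alpha\osc_{B(x,R)}h,\qquad 0<r\le R .
\end{equation}
\end{definition}

The PI property is unchanged if the metric is replaced by a uniformly
equivalent one. On a manifold with a Lie structure at infinity it
therefore depends only on that structure. A complete manifold with
non-negative Ricci curvature is PI, by the theorems of Bishop--Gromov
and Buser. It has the H\"older exponent $1$, and its heat semigroup
satisfies $\sup|\nabla e^{t\Delta}u|\le Ct^{-1/2}\sup|u|$.

We shall use the following facts about PI manifolds \cite{Gr,SC1,SC2}.
\begin{enumerate}[(P1)]
\item There is $Q>2$ such that $V(x,R)\le C(R/r)^QV(y,r)$ for
$y\in B(x,R)$ and $r\le 2R$.
\item If $u\in H^1_0(B(x,R))$, then $\int u^2\le CR^2\int|\nabla u|^2$.
\item If $u\ge0$ is subharmonic on $B(x,r)$, then
$u(x)^2\le C\av_{B(x,r)}u^2$.
\item $X$ has a H\"older exponent, and its heat kernel is at most
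$CV(x,\sqrt t)^{-1}\exp(-c\,d(x,y)^2/t)$. The same holds for every
symmetric, uniformly elliptic operator in divergence form.
\end{enumerate}

\subsection{Forms with mean decay}

\begin{definition}
Let $0<\gamma<1$. We denote by $\MM_\gamma$ the space of measurable
differential forms $\xi$ for which there is a number $K$ such that
\[
  |\xi|\le K\quad\text{and}\quad \av_{B(x,r)}|\xi|^2\le K^2r^{2\gamma-2}
  \quad\text{for all }x\in X,\ r>0 .
\]
The least such $K$ is denoted $\|\xi\|_\gamma$. A smooth function $\ph$
is a {\em $\gamma$-admissible potential} if $d\ph\in\MM_\gamma\cap\Cb$
and $\om_\ph\ge c\,\om$ for some $c>0$.
\end{definition}

For $r\le1$ the second inequality follows from the first. If $\ph$ is
$\gamma$-admissible, then $\om_\ph$ is uniformly equivalent to $\om$ and
has bounded curvature. If $X$ is moreover PI, we can apply the
Poincar\'e inequality on the balls $B(y,2^{-j}r)$ and sum over $j$. This
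gives
\begin{equation}\label{eq.morrey}
  \osc_{B(x,r)}\ph\le Cr^\gamma .
\end{equation}

\section{Linear estimates}\label{sec.lin}

In this section $X$ is a PI manifold with H\"older exponent $\alpha$,
and $0<\gamma<1$.

\subsection{Level sets}
The first lemma is a version of De Giorgi's estimate. Its proof includes
a trace inequality, obtained by a standard covering argument (compare
\cite{HK}).

\begin{lemma}\label{lem.DG}
There is $\kappa\in(0,1)$ with the following property. Let $B=B(x,R)$,
and let $a$ and $b$ be bounded functions on $B$, extended by zero, with
\[
  \av_{B(y,r)}a^2\le\Lambda^2r^{-2}(r/R)^{2\gamma}
  \qquad\text{for }y\in B,\ 0<r\le10R .
\]
Suppose that $0\le v\in H^1_0(B)$ and that $v_k=(v-k)_+$ satisfies
\begin{equation}\label{eq.DG}
  \int|\nabla v_k|^2\le\int_{\{v>k\}}\bigl(a^2+R^{-2}b^2\bigr)
  \qquad\text{for all }k\ge0 .
\end{equation}
Then
\[
  \sup v\le C\,\bigl(\Lambda+\sup|b|\bigr)^{1-\kappa}
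  \bigl(\Lambda+(\av_Bb^2)^{1/2}\bigr)^{\kappa}.
\]
\end{lemma}

\begin{proof}
Put $N=\Lambda+\sup|b|$, $V=V(x,R)$ and $\sigma=\gamma/(\gamma+Q-2)$.
The measure $\nu$ with density $a^2+R^{-2}b^2$ satisfies
\begin{equation}\label{eq.nu}
  \nu(B(y,r))\le CN^2(r/R)^{2\gamma}r^{-2}V(y,r),\qquad y\in B,\ r\le10R .
\end{equation}
Let $u\in H^1_0(B)$ and $E=R^2V^{-1}\int|\nabla u|^2$. We claim that
\begin{equation}\label{eq.trace}
  R^2V^{-1}\nu(\{u\ge1\})\le CN^2E^{1+\sigma}.
\end{equation}

Let $y$ be a Lebesgue point with $u(y)\ge1$, and let $D_j=B(y,r_j)$ with
$r_j=2^{1-j}R$. By (P2), the Poincar\'e inequality and doubling,
\[
  1\le|\av_{D_0}u|+\sum_{j\ge0}|\av_{D_{j+1}}u-\av_{D_j}u|
  \le C\sum_{j\ge0}\bigl(r_j^2\av_{D_j}|\nabla u|^2\bigr)^{1/2}.
\]
Hence there is an index $j$ with
\[
  \int_{D_j}|\nabla u|^2\ge c\,(r_j/R)^\gamma r_j^{-2}V(y,r_j).
\]
By (P1), this forces $E\ge c\,(r_j/R)^{\gamma+Q-2}$. Together with
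\eqref{eq.nu} we obtain
\[
  \nu(B(y,5r_j))\le CN^2(r_j/R)^\gamma\int_{D_j}|\nabla u|^2
  \le CN^2E^\sigma\int_{D_j}|\nabla u|^2 .
\]
Vitali's covering lemma now proves \eqref{eq.trace}.

Let $\tau(k)=R^2V^{-1}\nu(\{v>k\})$. For $l>k$, we apply
\eqref{eq.trace} to $v_k/(l-k)$ and use \eqref{eq.DG}. This gives
\[
  \tau(l)\le CN^2(l-k)^{-2-2\sigma}\tau(k)^{1+\sigma}.
\]
By Stampacchia's iteration lemma \cite[Lemme 4.1]{St}, $\tau(k_0)=0$ for
$k_0^{2+2\sigma}=CN^2\tau(0)^\sigma$. Then $v\le k_0$, by \eqref{eq.DG}.
Since $\tau(0)\le C(\Lambda^2+\av_Bb^2)$, the lemma holds with
$\kappa=\sigma/(1+\sigma)$.
\end{proof}

\begin{remark}\label{rem.DG}
By (P2) and the Cauchy--Schwarz inequality,
\[
  R^{-2}\int|b|\,v_k\le\tfrac12\int|\nabla v_k|^2+CR^{-2}\int_{\{v>k\}}b^2 .
\]
So the lemma also holds if the last term in \eqref{eq.DG} is replaced by
$R^{-2}\int|b|v_k$. In particular, $|w|\le CR^2\sup|\Delta w|$ for
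$w\in H^1_0(B(x,R))$.
\end{remark}

\begin{lemma}\label{lem.holder}
Let $|w|\le A$ and $|\Delta w|\le AR^{-2}$ on $X$. Then, for all $x$ and
all $r\le100R$,
\[
  \osc_{B(x,r)}w\le CA\,(r/R)^\alpha,\qquad
  \av_{B(x,r)}|\nabla w|^2\le CA^2r^{-2}(r/R)^{2\alpha}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear for $r>R$. Suppose that
$2^{-J-1}R<r\le2^{-J}R$ with $J\ge0$. Let $h_j$ be the harmonic function
on $B(x,2^{-j}R)$ such that $w-h_j\in H^1_0$. By Remark \ref{rem.DG},
$|w-h_j|\le CA4^{-j}$. We write
\[
  w=h_0+\sum_{j<J}(h_{j+1}-h_j)+(w-h_J)
\]
and apply \eqref{eq.holder} to the harmonic terms. This bounds the
oscillation by $CA\sum_{j\le J}4^{-j}(2^jr/R)^\alpha\le CA(r/R)^\alpha$.
The second inequality follows from the first and from Caccioppoli's
inequality.
\end{proof}

\subsection{Barriers}

\begin{definition}
A smooth function $w$ on $X$ is a {\em barrier of size $A$ at scale
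$R\ge1$} if $|w|\le A$, $|\Delta w|\le AR^{-2}$ and
$|\nabla\Delta w|\le AR^{-1}$.
\end{definition}

By \eqref{eq.hess} and Lemma \ref{lem.holder}, such a function satisfies
\begin{equation}\label{eq.small}
  |dd^cw|\le CAR^{-\alpha}.
\end{equation}

Fix $x\in X$, $R\ge1$ and $L\ge1$, and abbreviate $B_j=B(x,jR)$. Choose
smooth functions $\chi,p:X\to[0,1]$, with gradients bounded by $C/R$,
such that
\[
  \chi=0\text{ on }B_2,\quad \chi=1\text{ outside }B_3,\qquad
  p=0\text{ on }B_4,\quad p=1\text{ outside }B_5 .
\]
For a bounded smooth function $a$, we denote by $\mathcal Ra$ a solution
$w$ of
\begin{equation}\label{eq.R}
  \Delta w=LR^{-2}\chi\,(w-a)
\end{equation}
that is a limit of solutions with zero boundary values on an exhaustion
of $X$. By the maximum principle, $|\mathcal Ra|\le\sup|a|$, and
$\mathcal Ra\ge0$ if $a\ge0$. Note that $\mathcal Ra$ is harmonic on
$B_2$. We put $q=\mathcal Rp$, so that $0\le q\le1$.

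\begin{lemma}\label{lem.barrier}
\begin{enumerate}[(i)]
\item If $|a|\le A$ and $|\nabla a|\le AR$, then $\mathcal Ra$ is a
barrier of size $CL^2A$ at scale $R$.
\item We have $q\le CL^{-1/2}$ on $B_3$, and $1-q\le CL^{-1/2}$ outside
$B_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=\mathcal Ra$. Then $|\Delta w|\le2LAR^{-2}$, and hence
$|\nabla w|\le CLA$ by \eqref{eq.grad}. Differentiating \eqref{eq.R}
gives $|\nabla\Delta w|\le CL^2AR^{-1}$.

(ii) If $d(x,y)=7R/2$, then $\Delta q=LR^{-2}q$ on $B(y,R/2)$. Testing
this equation with $\zeta^2q$, for a cut-off function $\zeta$, gives
$\av_{B(y,R/4)}q^2\le C/L$. Hence $q(y)\le CL^{-1/2}$, by (P3). As $q$
is subharmonic on $B_4$, the first assertion follows from the maximum
principle. Outside $B_5$, the function $1-q$ satisfies
$\Delta(1-q)=LR^{-2}(1-q)$, and the same local argument proves the
second assertion.
\end{proof}

\subsection{Primitives of thin densities}
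The next proposition is the main source of examples of condition
\eqref{eq.star}.

\begin{proposition}\label{prop.thin}
Let $\gamma<\alpha$, and let $a$ be a bounded smooth function such that
$\av_{B(x,r)}|a|\le Cr^{\gamma-2}$ for all $x$ and all $r\ge1$. Then
$a\,\om^m=d\xi$ for some $\xi\in\MM_\gamma$.
\end{proposition}

\begin{proof}
By (P4) and doubling, $|e^{t\Delta}a|\le Ct^{\gamma/2-1}$. The functions
\[
  u_j=-\int_0^\infty e^{-4^{-j}t}\,e^{t\Delta}a\,dt,\qquad j\ge0,
\]
therefore satisfy $|u_j|\le C2^{j\gamma}$ and
$\Delta u_j=a+4^{-j}u_j$. Lemma \ref{lem.holder}, with $R=2^j$, gives
\[
  \osc_{B(x,r)}(u_{j+1}-u_j)\le C2^{j\gamma}\min\{1,(2^{-j}r)^\alpha\}.
\]
Since $0<\gamma<\alpha$, the functions $u_j-u_j(x_0)$ converge locally
uniformly to a solution of $\Delta u=a$ with
$\osc_{B(x,r)}u\le Cr^\gamma$ for $r\ge1$. By \eqref{eq.grad},
$\nabla u$ is bounded. By Caccioppoli's inequality,
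\[
  \av_{B(x,r)}|\nabla u|^2\le Cr^{2\gamma-2}+Cr^\gamma\av_{B(x,2r)}|a|
  \le Cr^{2\gamma-2}.
\]
We take $\xi=m\,d^cu\wedge\om^{m-1}$.
\end{proof}

\section{The Monge--Amp\`ere equation}\label{sec.MA}

\begin{theorem}\label{thm.MA}
Let $(X,\om)$ be a complete K\"ahler PI manifold of bounded curvature,
with H\"older exponent $\alpha$. Let $0<\gamma<\alpha$ and $f\in\Cb$.
Then the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $e^f\om^m-\om^m=d\xi$, in the weak sense, for some
$\xi\in\MM_\gamma$.
\item There is a $\gamma$-admissible potential $\ph$ such that
$\om_\ph^m=e^f\om^m$.
\end{enumerate}
\end{theorem}

To see that (ii) implies (i), take $\xi=d^c\ph\wedge T_\ph$, where
\begin{equation}\label{eq.T}
  T_\ph=\sum_{j=0}^{m-1}\om_\ph^j\wedge\om^{m-1-j}.
\end{equation}
The converse occupies the rest of this section. We fix $f$ and $\xi$ as
in (i), and we allow all constants to depend on them and on $\gamma$. We
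shall estimate the solutions of the regularized equation in Propositions
\ref{prop.sup}--\ref{prop.osc}, and then pass to the limit.

\subsection{Comparison with barriers}
The point of the following lemma is that it assumes no upper bound, and
no positive lower bound, for $\om_\ph$.

\begin{lemma}\label{lem.comp}
There is $\delta_0>0$ with the following property. Let $\ph$ and $G$ be
smooth functions with $\om_\ph>0$ and
\[
  \om_\ph^m=\om^m+t\,d\xi+G\,\om^m,\qquad 0\le t\le1 .
\]
Let $w$ be a barrier of size $A$ at scale $R$, with
$\delta:=AR^{-\alpha}\le\delta_0$. Let $s=\pm1$, and consider
$v=(s(\ph-w))_+$ on $B_7=B(x,7R)$. Suppose that $v=0$ outside $B_6$, and
that
\[
  s(\Delta w-G)\le R^{-2}b\quad\text{on }\{v>0\}
\]
for a bounded function $b\ge0$ on $B_7$. Then, with
$\Lambda=R^\gamma+\delta A$,
\[
  \sup v\le C\,(\Lambda+\sup b)^{1-\kappa}
  \bigl(\Lambda+(\av_{B_7}b^2)^{1/2}\bigr)^\kappa .
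\]
\end{lemma}

\begin{proof}
By \eqref{eq.small}, $|dd^cw|\le C\delta$, so we may assume that
$\om_w\ge\om/2$. We have
\[
  \om_w^m-\om_\ph^m=dd^c(w-\ph)\wedge T,\qquad
  T=\sum_{j=0}^{m-1}\om_w^j\wedge\om_\ph^{m-1-j}.
\]
The form $T$ is closed, and $T\ge\om_w^{m-1}\ge2^{1-m}\om^{m-1}$. The
function $v_k=(v-k)_+$ has compact support in $B_7$. Integration by
parts therefore gives
\begin{equation}\label{eq.energy}
  s\int v_k\,(\om_w^m-\om_\ph^m)=\int dv_k\wedge d^cv_k\wedge T
  \ge c\int|\nabla v_k|^2 .
\end{equation}
On the other hand, $\om_w^m=\om^m+(\Delta w)\om^m+d\beta$, where
\[
  \beta=d^cw\wedge\sum_{j=2}^m\binom mj(dd^cw)^{j-1}\wedge\om^{m-j},
  \qquad|\beta|\le C\delta\,|\nabla w| .
\]
So the left-hand side of \eqref{eq.energy} equals
\[
  \int v_k\,s(\Delta w-G)\,\om^m-s\int dv_k\wedge(\beta-t\xi).
\]
By the Cauchy--Schwarz inequality,
\[
  \int|\nabla v_k|^2\le C\int_{\{v>k\}}\bigl(|\xi|^2+|\beta|^2\bigr)
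  +CR^{-2}\int b\,v_k .
\]
Finally, $\xi\in\MM_\gamma$ and Lemma \ref{lem.holder} give
\[
  \av_{B(y,r)}\bigl(|\xi|^2+|\beta|^2\bigr)\le
  C\Lambda^2r^{-2}(r/R)^{2\gamma},\qquad r\le70R,
\]
because $\gamma<\alpha$. We conclude by Lemma \ref{lem.DG} and Remark
\ref{rem.DG}.
\end{proof}

\subsection{The regularized equation}
For $0\le t\le1$, let $F_t=1+t(e^f-1)$. This function is bounded below
by a positive constant. By Theorem \ref{thm.ChengYau}, there is a unique
solution $\ph=\ph_{\lambda,t}\in\Cb$ of
$\om_\ph^m=F_te^{\lambda\ph}\om^m$. It depends continuously on $t$ in
the supremum norm, and it vanishes for $t=0$. Its equation has the form
required in Lemma \ref{lem.comp}, with
\[
  G=F_t\,(e^{\lambda\ph}-1).
\]
We write $\ph_\lambda=\ph_{\lambda,1}$.

\begin{proposition}\label{prop.sup}
For all sufficiently small $\lambda$, we have
$\sup|\ph_\lambda|\le C_1\lambda^{-\gamma/2}$, where $C_1$ is
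independent of $\lambda$.
\end{proposition}

\begin{proof}
Fix $L=L_0$ so large that the bounds in Lemma \ref{lem.barrier}(ii) are
at most $1/8$. Let $R=N\lambda^{-1/2}$, where $N\ge1$ is chosen below.
Write $\ph=\ph_{\lambda,t}$ and $M=\sup|\ph|$, and assume for the moment
that $0<M\le\ep R^\alpha$, with $\ep\le1$ also chosen below. If
$\lambda\le N^{-2}$, then $\lambda M\le1$.

Choose $x$ and $s=\pm1$ with $s\ph(x)\ge7M/8$, and let
$w=s(M/2+Mq)$. This is a barrier of size $CL_0^2M$. The function
$v=(s(\ph-w))_+$ vanishes outside $B_6$, and $v(x)\ge M/4$. On $\{v>0\}$
we have $s\ph\ge M/2$, and hence $sG\ge c\lambda M$. On the other hand,
\[
  s\Delta w\le L_0MR^{-2}=L_0N^{-2}\lambda M .
\]
We fix $N$ with $L_0N^{-2}\le c$. For small $\ep$, Lemma \ref{lem.comp}
then applies with $b=0$, and gives
\[
  M/4\le C\bigl(R^\gamma+L_0^4\,\ep M\bigr).
\]
We fix $\ep$ so small that the last term can be absorbed.

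We have shown that $M\le\ep R^\alpha$ implies $M\le CR^\gamma$. Since
$\gamma<\alpha$, we have $CR^\gamma<\ep R^\alpha$ for small $\lambda$.
As $M$ is continuous in $t$ and vanishes at $t=0$, the bound
$M\le CR^\gamma$ holds for all $t\in[0,1]$.
\end{proof}

From now on $t=1$ and $\lambda$ is small. The proposition implies
\begin{equation}\label{eq.G}
  |G|\le C\lambda^{1-\gamma/2}\le CR^{\gamma-2}
  \qquad\text{for all }R\le\lambda^{-1/2}.
\end{equation}

\subsection{Approximation by harmonic functions}

\begin{proposition}\label{prop.approx}
For every $\eta>0$ there are positive constants $\ep$, $R_0$ and
$C_\eta$, independent of $\lambda$, with the following property. Suppose
that
\[
  R_0\le R\le\lambda^{-1/2},\qquad R^\gamma\le M\le\ep R^\alpha,\qquad
  \osc_{B(x,8R)}\ph_\lambda\le M .
\]
Then there is a harmonic function $h$ on $B(x,2R)$, of oscillation at
most $2M$, such that $|\ph_\lambda-h|\le\eta M+C_\eta R^\gamma$.
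\end{proposition}

\begin{proof}
Let $\ph=\ph_\lambda-\ph_\lambda(x)$, so that $|\ph|\le M$ on $B_8$. The
equation in Lemma \ref{lem.comp} still holds, with the same $G$. We may
assume that $R_0\ge4$; in particular $M\ge1$.

We first smooth $\ph$ at the small scale $\rho=1/R$. Since $\om_\ph>0$,
we have $\Delta\ph>-m$. Testing this inequality with $\zeta^2(\ph+M)$,
for a cut-off function $\zeta$ on $B_8$, gives
\[
  \av_{B(x,15R/2)}|\nabla\ph|^2\le CM^2 .
\]
Let $\{y_i\}$ be a maximal $\rho$-separated subset of $X$. Let
$\{\theta_i\}$ be a smooth partition of unity subordinate to the balls
$D_i=B(y_i,2\rho)$, with $|\nabla\theta_i|\le C/\rho$. Put
$\tilde\ph=\sum\theta_i\av_{D_i}\ph$, where the sum is over the balls
that meet $B_7$. The $D_i$ have bounded overlap, by doubling. So the
Poincar\'e inequality on these balls gives
\begin{equation}\label{eq.moll}
  |\tilde\ph|\le M,\qquad|\nabla\tilde\ph|\le CMR,\qquad
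  \av_{B_7}|\ph-\tilde\ph|^2\le CM^2R^{-2}.
\end{equation}

By Lemma \ref{lem.barrier}(ii), we can fix $L$, depending on $\eta$,
such that $3q\le\eta/2$ on $B_2$ and $3q\ge2$ outside $B_6$. Let
$h=\mathcal R\tilde\ph$. Then $|h|\le M$, and $h$ is harmonic on $B_2$.
For $s=\pm1$, the function
\[
  w=h+3sMq
\]
is a barrier of size $CL^2M$. The function $v=(s(\ph-w))_+$ on $B_7$
vanishes outside $B_6$. On $\{v>0\}$ we have $sw<s\ph$, and hence, by
\eqref{eq.R},
\[
  s\Delta w=LR^{-2}\chi\,(sw-s\tilde\ph-3Mp)\le LR^{-2}|\ph-\tilde\ph| .
\]

In view of \eqref{eq.G}, Lemma \ref{lem.comp} applies for small $\ep$,
with
\[
  b=L|\ph-\tilde\ph|+CR^\gamma,\qquad\Lambda\le R^\gamma+CL^4\ep M .
\]
We may assume that $L^4\ep\le1$, so that $\Lambda+\sup b\le CLM$. Using
\eqref{eq.moll}, we obtain
\[
  \sup v\le CL\,M^{1-\kappa}R^{\gamma\kappa}
  +CL\,\bigl(L^4\ep+LR^{-1}\bigr)^\kappa M .
\]
By Young's inequality, the first term is at most
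$\eta M/4+C_\eta R^\gamma$. The second is at most $\eta M/4$ if $\ep$ is
small and $R_0$ is large. On $B_2$ we thus have
\[
  s(\ph-h)\le v+3Mq\le\eta M+C_\eta R^\gamma
\]
for both signs $s$. It remains to add $\ph_\lambda(x)$ to $h$.
\end{proof}

\begin{proposition}\label{prop.osc}
For all sufficiently small $\lambda$, all $x\in X$ and all $r\ge1$,
\[
  \osc_{B(x,r)}\ph_\lambda\le Cr^\gamma .
\]
\end{proposition}

\begin{proof}
In the situation of Proposition \ref{prop.approx}, inequality
\eqref{eq.holder} gives, for $\theta\le1/4$,
\[
  \osc_{B(x,8\theta R)}\ph_\lambda\le
  (C\theta^\alpha+2\eta)M+2C_\eta R^\gamma .
\]
Since $\gamma<\alpha$, we can fix first $\theta$ and then $\eta$ such
that $C\theta^\alpha+2\eta\le\theta^\gamma/2$. Let
$C_2=\max\{1,\,2C_1,\,4C_\eta\theta^{-\gamma}\}$, and choose
$R_*\ge R_0$ with $C_2R_*^\gamma\le\ep R_*^\alpha$. These constants are
independent of $\lambda$, so we may assume that
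$\lambda^{-1/2}\ge R_*$. Consider the statement
\begin{equation}\label{eq.ind}
  \osc_{B(x,8R)}\ph_\lambda\le C_2R^\gamma .
\end{equation}
It holds for all $R\ge\lambda^{-1/2}$, by Proposition \ref{prop.sup}.
Suppose that it holds for some $R\in[R_*,\lambda^{-1/2}]$. Then
$M=C_2R^\gamma$ satisfies the hypotheses of Proposition
\ref{prop.approx}, and
\[
  \osc_{B(x,8\theta R)}\ph_\lambda\le
  \tfrac12C_2\theta^\gamma R^\gamma+2C_\eta R^\gamma\le C_2(\theta R)^\gamma .
\]
So \eqref{eq.ind} holds for $R=\theta^j\lambda^{-1/2}$, up to and
including the first $j$ for which this number is smaller than $R_*$. The
proposition follows, because the oscillation is monotone in the radius.
\end{proof}

\subsection{Passage to the limit}
The functions $\ph_\lambda$ are not uniformly bounded, so we cannot yet
use the estimates of Theorem \ref{thm.ChengYau}. We first absorb their
growth into the background metric.

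\begin{proof}[Proof of Theorem \ref{thm.MA}]
Let $\tau>0$. Since $\gamma<1$, Proposition \ref{prop.osc} gives
\[
  |\ph_\lambda(y)-\ph_\lambda(y')|\le\tau\,d(y,y')+C_\tau .
\]
Hence $\psi_0(y)=\inf_{y'}\bigl(\ph_\lambda(y')+\tau\,d(y,y')\bigr)$ is
$\tau$-Lipschitz, and $|\ph_\lambda-\psi_0|\le C_\tau$. We smooth it by
setting
\[
  \psi(y)=\int_{T_yX}\psi_0(\exp_yz)\,\vartheta(z)\,dz,
\]
where $\vartheta$ is a fixed radial mollifier with small support.
Computing in the charts of Section \ref{sec.def}, we find that
$|\psi-\psi_0|\le\tau$ and $|\nabla^k\psi|\le C_k\tau$ for all $k\ge1$.
We fix $\tau$ so small that $\om_\psi\ge\om/2$. Then $\om_\psi$ has
bounded curvature, uniformly in $\lambda$.

The function $\ph'=\ph_\lambda-\psi$ is bounded independently of
$\lambda$, and it satisfies
\[
  (\om_\psi+dd^c\ph')^m=e^{F+\lambda\ph'}\om_\psi^m,\qquad
  F=f+\lambda\psi+\log(\om^m/\om_\psi^m).
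\]
By Proposition \ref{prop.sup}, $F$ is bounded in $\Cb$ uniformly in
$\lambda$. Theorem \ref{thm.ChengYau}, applied to $\om_\psi$, now shows
that $\om_{\ph_\lambda}\ge c\,\om$ and that $d\ph_\lambda$ is bounded in
$\Cb$, uniformly in $\lambda$.

Along a sequence $\lambda\to0$, the functions
$\ph_\lambda-\ph_\lambda(x_0)$ therefore converge smoothly on compact
sets to a function $\ph$. It satisfies $d\ph\in\Cb$,
$\om_\ph\ge c\,\om$, and $\osc_{B(x,r)}\ph\le Cr^\gamma$ for $r\ge1$.
Since $\lambda\ph_\lambda\to0$ uniformly, $\om_\ph^m=e^f\om^m$.

This equation can be written $dd^c\ph\wedge T_\ph=d\xi$, and the form
$T_\ph$ of \eqref{eq.T} is closed and comparable to $\om^{m-1}$. Testing
it with $\zeta^2(\ph-\ph(x))$, for a cut-off function $\zeta$ on
$B(x,2r)$, gives
\[
  \av_{B(x,r)}|\nabla\ph|^2\le Cr^{-2}\bigl(\osc_{B(x,2r)}\ph\bigr)^2
  +C\av_{B(x,2r)}|\xi|^2\le Cr^{2\gamma-2}
\]
for $r\ge1$. Thus $d\ph\in\MM_\gamma$.
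\end{proof}

\begin{remark}\label{rem.all}
The functions $\ph_\lambda$ do not depend on $\gamma$. So if (i) holds
for several exponents $\gamma<\alpha$, a single solution is
$\gamma$-admissible for all of them.
\end{remark}

\begin{corollary}\label{cor.thin}
Let $X$, $\alpha$, $\gamma$ and $f$ be as in Theorem \ref{thm.MA}.
\begin{enumerate}[(i)]
\item If $\av_{B(x,r)}|f|\le Cr^{\gamma-2}$ for all $x$ and all $r\ge1$,
then $\om_\ph^m=e^f\om^m$ has a $\gamma$-admissible solution. If $f$
does not change sign, this condition is also necessary.
\item If $\av_{B(x,r)}|f|\le Cr^{-2-\ep}$ for some $\ep>0$, then there
is a solution in $\Cb$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $a=e^f-1$ has the same sign as $f$ and comparable size. The
first assertion in (i) follows from Proposition \ref{prop.thin}.
Conversely, suppose that $a\,\om^m=d\xi$ with $\xi\in\MM_\gamma$ and
that $a$ does not change sign. Integrating against a cut-off function
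gives $\av_{B(x,r)}|a|\le Cr^{-1}\av_{B(x,2r)}|\xi|\le Cr^{\gamma-2}$.

For (ii), Remark \ref{rem.all} gives a solution $\ph$ that satisfies
\eqref{eq.morrey} for every $\gamma>0$. We have $P\ph=a$, where $P$ is
defined by $(Pz)\,\om^m=dd^cz\wedge T_\ph$. This is a symmetric,
uniformly elliptic operator in divergence form. By (P4), the function
$z=\int_0^\infty e^{tP}a\,dt$ is bounded, and $P(\ph+z)=0$. The H\"older
estimate for $P$ shows that $\ph+z$ is constant.
\end{proof}

The manifolds in \cite[Proposition 4.1]{Hein} are PI, by \cite{GSC}.
When their volume grows faster than quadratically, a function
$f=O(r^{-\mu})$ with $\mu>2$ satisfies the hypothesis of (ii).

\section{Ricci-flat metrics}\label{sec.CY}

We now show that the hypotheses of Theorem \ref{thm.MA} are necessary
when the solution is Ricci-flat. The H\"older exponent is not a
bi-Lipschitz invariant, so this requires an argument.

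\subsection{Stability of the H\"older exponent}

\begin{lemma}\label{lem.stab}
Suppose that $\om$ has bounded curvature and non-negative Ricci
curvature. Let $T\in\Cb$ be a closed real $(m-1,m-1)$-form with
$T\ge c\,\om^{m-1}$ and
\[
  \ep(r):=\sup_x\av_{B(x,r)}|T-\om^{m-1}|^2\longrightarrow0
  \quad\text{as }r\to\infty .
\]
Then the solutions of $dd^cz\wedge T=0$ satisfy \eqref{eq.holder} for
every $\alpha<1$.
\end{lemma}

\begin{proof}
Let $z$ be a solution on $B_8=B(x,8R)$ with $|z|\le1$, and let $\eta>0$.
Choose $L$ as in the proof of Proposition \ref{prop.approx}. Let $a$ be
a smooth function on $X$ with $|a|\le1$ and $a=z$ on $B_7$. Put
$h=\mathcal Ra$ and $w=h+3sq$, where $s=\pm1$. Then $|w|\le4$ and
$|\Delta w|\le CLR^{-2}$. The identity
$w=e^{R^2\Delta}w-\int_0^{R^2}e^{t\Delta}\Delta w\,dt$ and the gradient
bound for the heat semigroup give $|\nabla w|\le CL/R$.

The function $v=(s(z-w))_+$ on $B_7$ vanishes outside $B_6$. By
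\eqref{eq.R}, $s\Delta w\le0$ on $\{v>0\}$. Using the equation for $z$,
we get
\begin{align*}
  \int dv_k\wedge d^cv_k\wedge T&=-s\int dv_k\wedge d^cw\wedge T\\
  &\le-s\int dv_k\wedge d^cw\wedge(T-\om^{m-1}).
\end{align*}
Hence
$\int|\nabla v_k|^2\le CL^2R^{-2}\int_{\{v>k\}}|T-\om^{m-1}|^2$, and
Lemma \ref{lem.DG} gives $\sup v\le CL\,\ep(7R)^{\kappa/2}$. It follows
that $|z-h|\le\eta$ on $B_2$ once $R$ is larger than some $R_0(\eta)$.

As $h$ is harmonic on $B_2$ and $\om$ has the H\"older exponent $1$, we
obtain
\[
  \osc_{B(x,8\theta R)}z\le C(\theta+\eta)\osc_{B(x,8R)}z,
  \qquad\theta\le1/4,\ R\ge R_0(\eta).
\]
Take $\eta=\theta$, with $\theta$ so small that
$2C\theta\le\theta^\alpha$, and iterate. This proves \eqref{eq.holder}
for $r\ge R_0$. At smaller scales we use the interior gradient estimate,
which holds because $T\in\Cb$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm.CY}
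Let $(X,\om)$ be a complete K\"ahler manifold of bounded curvature. Let
$\Omega$ be a holomorphic $m$-form such that
$i^{m^2}\Omega\wedge\bar\Omega=e^f\om^m$ for a bounded function $f$, and
let $0<\gamma<1$. There is a $\gamma$-admissible potential $\ph$ with
\[
  \om_\ph^m=i^{m^2}\Omega\wedge\bar\Omega
\]
if, and only if, the following three conditions hold:
\begin{enumerate}[(a)]
\item $X$ is a PI manifold;
\item $X$ has a H\"older exponent $\alpha>\gamma$;
\item $i^{m^2}\Omega\wedge\bar\Omega-\om^m=d\xi$ for some
$\xi\in\MM_\gamma$.
\end{enumerate}
In this case $\om_\ph$ is a complete Ricci-flat metric of bounded
curvature, and $\ph$ is unique up to an additive constant.
\end{theorem}

Note that (b) follows from (a) when $\gamma$ is small.

\begin{proof}
The Ricci form of $\om$ is $dd^cf$, so $f\in\Cb$ by interior elliptic
estimates. Conditions (a)--(c) are therefore sufficient, by Theorem
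\ref{thm.MA}.

Conversely, let $\ph$ be a $\gamma$-admissible solution. Then $\om_\ph$
is complete and Ricci-flat, hence PI. It is uniformly equivalent to
$\om$, which proves (a). Condition (c) holds with
$\xi=d^c\ph\wedge T_\ph$. Integrating by parts against a cut-off
function, and using $d\ph\in\Cb$, we find
\begin{equation}\label{eq.close}
  \av_{B(x,r)}|\nabla^2\ph|^2\le C\av_{B(x,2r)}|\nabla\ph|
  \le Cr^{\gamma-1},\qquad r\ge1 .
\end{equation}
So Lemma \ref{lem.stab} applies to the metric $\om_\ph$ and the form
$T=\om^{m-1}$. It shows that every $\alpha<1$ is a H\"older exponent of
$\om$, which proves (b).

If $\ph'$ is a second solution, then $z=\ph-\ph'$ satisfies
\[
  dd^cz\wedge T=0,\qquad
  T=\frac1m\sum_{j=0}^{m-1}\om_\ph^j\wedge\om_{\ph'}^{m-1-j}.
\]
By \eqref{eq.close} for $\ph$ and $\ph'$, Lemma \ref{lem.stab} applies
to $\om_\ph$ and this form $T$. Choose $\alpha\in(\gamma,1)$. By
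\eqref{eq.morrey}, $\osc_{B(x,r)}z\le C(r/R)^\alpha R^\gamma$ for all
$R\ge r$. Letting $R\to\infty$, we see that $z$ is constant.
\end{proof}

\begin{remark}
Uniqueness fails for $\gamma=1$, that is, for potentials that are only
required to have bounded derivatives. On the Taub--NUT space, let $\mu$
be the moment map of the triholomorphic circle action. Then
$d\mu\in\Cb$. The vector field $\nabla\mu$ is holomorphic and divergence
free, but it is not a Killing field. Its flow $\Phi_t$ therefore
produces metrics $\Phi_t^*\om\neq\om$ with the same volume form. Their
potentials are constant multiples of $\int_0^t\mu\circ\Phi_s\,ds$, and
these have bounded derivatives.
\end{remark}

\subsection{Examples}
In the first two examples, $X$, $\Omega$ and $f$ are as in Theorem
\ref{thm.CY}.

\begin{example}
Suppose that $X$ is PI and that $f=0$ outside a set $S$ with
\[
  \vol\bigl(S\cap B(x,r)\bigr)\le Cr^{-2}V(x,r)
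  \qquad\text{for all }x\in X,\ r\ge1 .
\]
Then Corollary \ref{cor.thin} applies for every small $\gamma$, and $X$
carries a complete Ricci-flat K\"ahler metric uniformly equivalent to
$\om$. Neither the shape of $S$ nor the behavior of $\om$ on $S$ plays
any further role.
\end{example}

\begin{example}
Suppose that $X$ has positive injectivity radius, as it does if it has a
Lie structure at infinity. Let $\Gamma\subset O(N)$ be finite, and
suppose that there is a rough isometry $\pi:X\to\RR^N/\Gamma$. Then $X$
is PI, by \cite{CSC}. Let $\Sigma\subset\RR^N/\Gamma$ be the image of
finitely many affine subspaces of codimension at least two, and assume
that
\[
  |f|\le C\bigl(1+\dist(\pi(\cdot),\Sigma)\bigr)^{-2}.
\]
The averages of $|f|$ over balls of radius $r$ are then
$O(r^{-2}\log r)$ as $r\to\infty$. So $X$ carries a complete Ricci-flat
K\"ahler metric.

The case $N=2m$ includes the QALE example of the introduction, for any
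depth of the singular set. The case $N<2m$ allows compact fibers of
bounded size at infinity. In both cases no decay of $f$ is needed along
$\Sigma$.
\end{example}

\begin{example}
Let $\om$ be a complete Ricci-flat K\"ahler metric of bounded curvature.
Let $\theta\in\Cb$ be a closed real $(1,1)$-form with
$\theta\wedge\om^{m-1}=0$ and $\om+\theta\ge c\,\om$. Assume that
\[
  \av_{B(x,r)}|\theta|^2\le Cr^{\gamma-2}
\]
for some $\gamma\in(0,1)$, all $x$ and all $r\ge1$. By Lemma
\ref{lem.stab}, the metric $\om+\theta$ has a H\"older exponent larger
than $\gamma$. Moreover, $\log(\om^m/(\om+\theta)^m)=O(|\theta|^2)$.
Corollary \ref{cor.thin} therefore gives a complete Ricci-flat K\"ahler
metric in the class of $\om+\theta$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ALN} B. Ammann, R. Lauter and V. Nistor, {\em On the geometry
of Riemannian manifolds with a Lie structure at infinity}, Int. J. Math.
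Math. Sci. (2004), 161--193.

\bibitem{AL} M. Avellaneda and F.-H. Lin, {\em Compactness methods in
the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987),
803--847.

\bibitem{BK} S. Bando and R. Kobayashi, {\em Ricci-flat K\"ahler metrics
on affine algebraic manifolds II}, Math. Ann. 287 (1990), 175--180.

\bibitem{Bui} Q.-T. Bui, {\em Injectivity radius of manifolds with a Lie
structure at infinity}, arXiv:2010.02764.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, {\em On the existence of a
complete K\"ahler metric on non-compact complex manifolds and the
regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980),
507--544.

\bibitem{CDR} R. Conlon, A. Degeratu and F. Rochon, {\em
Quasi-asymptotically conical Calabi--Yau manifolds}, Geom. Topol. 23
(2019), 29--100.

\bibitem{CR} R. Conlon and F. Rochon, {\em New examples of complete
Calabi--Yau metrics on $\CC^n$ for $n\ge3$}, Ann. Sci. \'Ec. Norm.
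Sup\'er. 54 (2021), 259--303.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, {\em Vari\'et\'es
riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11
(1995), 687--726.

\bibitem{Gr} A. Grigor'yan, {\em The heat equation on noncompact
Riemannian manifolds}, Mat. Sb. 182 (1991), 55--87.

\bibitem{GSC} A. Grigor'yan and L. Saloff-Coste, {\em Stability results
for Harnack inequalities}, Ann. Inst. Fourier 55 (2005), 825--890.

\bibitem{HK} P. Haj\l asz and P. Koskela, {\em Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Hein} H.-J. Hein, {\em On gravitational instantons}, Ph.D.
thesis, Princeton University, 2010.

\bibitem{Joyce} D. Joyce, {\em Quasi-ALE metrics with holonomy $SU(m)$
and $Sp(m)$}, Ann. Global Anal. Geom. 19 (2001), 103--132.

\bibitem{Li} Y. Li, {\em A new complete Calabi--Yau metric on $\CC^3$},
Invent. Math. 217 (2019), 1--34.

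\bibitem{SC1} L. Saloff-Coste, {\em A note on Poincar\'e, Sobolev, and
Harnack inequalities}, Internat. Math. Res. Notices (1992), 27--38.

\bibitem{SC2} L. Saloff-Coste, {\em Aspects of Sobolev-type
inequalities}, Cambridge University Press, 2002.

\bibitem{Savin} O. Savin, {\em Small perturbation solutions for elliptic
equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{St} G. Stampacchia, {\em Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus},
Ann. Inst. Fourier 15 (1965), 189--257.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Degenerations of $\CC^n$ and
Calabi--Yau metrics}, Duke Math. J. 168 (2019), 2651--2700.

\bibitem{TY1} G. Tian and S.-T. Yau, {\em Complete K\"ahler manifolds
with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990), 579--609.

\bibitem{TY2} G. Tian and S.-T. Yau, {\em Complete K\"ahler manifolds
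with zero Ricci curvature II}, Invent. Math. 106 (1991), 27--60.

\bibitem{WY} D. Wu and S.-T. Yau, {\em Invariant metrics on negatively
pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020),
103--133.

\bibitem{Yau} S.-T. Yau, {\em On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm.
Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
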